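\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\reg}{\mathrm{reg}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\SL}{SL}
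\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Eu}{Eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A Mass Formula for Fake Quadrics with Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact formula for the number of equivariant projectively flat
bundles of rank two on a fake quadric with an action of $(\mathbb Z/2)^2$
with isolated fixed points. A second formula holds for all
$\mathbb Z/2\times\mathbb Z/4$-covers of Godeaux surfaces with
singularities $2\mathsf A_1+2\mathsf A_3$. The count is virtual in general
and is an actual count when the fundamental group is finite. If that group
has odd order, the orders of the four eigenspaces of $(\mathbb Z/2)^2$ on
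the first homology add up to $18$, and a cover of a Godeaux surface has one
of five explicit homology groups. The group
$\operatorname{Heis}(\mathbb F_5)\times\mathbb Z/7$, found by Szab\'o by
computer, is the smallest one that such a cover with his homology group can
have.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{fake quadric} is a minimal complex surface $S$ of general type with
the Betti numbers of $\PP^1\times\PP^1$; equivalently, $K_S^2=8$ and
$p_g(S)=q(S)=0$. The classical examples are quotients of the bidisk.
Hirzebruch asked whether the fundamental group of a fake quadric can be
finite, and whether it can be trivial.

Following an observation of D\v{z}ambi\'c and Roulleau \cite{DR}, Rito
\cite{Rito} obtained a fake quadric as a $\ZZ/2\times\ZZ/4$-cover of a
Godeaux surface with singularities $2\mathsf A_1+2\mathsf A_3$. Borisov and
Rito \cite{BR1} then gave equations for eight such covers. Szab\'o
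\cite{Szabo1} constructed, by other means, a fake quadric which is not a
bidisk quotient. Further Godeaux surfaces with the same singularities have
now produced fake quadrics with finite fundamental group. Borisov and Rito
\cite{BR2} found one with a group of order $4000$. Szab\'o \cite{Szabo2}
found $\ZZ/2\times\ZZ/4$-covers with groups of orders $875$, $91125$ and
$1966080$, the first group being $\Heis(\FF_5)\times\ZZ/7$. These groups
come from machine computations of monodromy, one surface at a time, and the
computations do not say why these particular groups occur.

In this paper we prove a formula which constrains the fundamental group of
every fake quadric with such a symmetry. No equations of the surfaces are
used.

Let $G$ be either $(\ZZ/2)^2$, acting on $S$ with isolated fixed points, or
the group $\ZZ/2\times\ZZ/4$ of a cover as above. Let $Y$ be the minimal
resolution of $S/G$. It is a Campedelli surface in the first case and a
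Godeaux surface in the second. We consider the $G$-equivariant projectively
flat bundles of rank two on $S$ which have a suitable fixed determinant and
on which the stabilizers of points act projectively through involutions.
We show that their virtual number is
\begin{equation}\label{eq:intro-mass}
        2^{K_Y^2+2}-|\Tors\Pic(Y)|.
\end{equation}
If $\pi_1(S)$ is finite, this is their actual number.

When $\pi_1(S)$ has odd order the bundles can be listed, and
\eqref{eq:intro-mass} becomes an identity in homology. For
$G=(\ZZ/2)^2$ it says that \emph{the orders of the four eigenspaces of $G$
on $H_1(S,\ZZ)$ add up to $18$}. For $G=\ZZ/2\times\ZZ/4$ there is a second
identity, with sum $10$, and the two together leave only five possibilities
for $H_1(S,\ZZ)$:
\[
 \ZZ/15,\quad (\ZZ/3)^2\times\ZZ/7,\quad (\ZZ/3)^3\times\ZZ/5,\quad
 (\ZZ/5)^2\times\ZZ/7,\quad \ZZ/3\times(\ZZ/5)^3 .
\]
In the fourth case $\pi_1(S)$ must map onto $\Heis(\FF_5)\times\ZZ/7$.
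For Szab\'o's smallest example the first identity reads $1+7+5+5=18$.

The number \eqref{eq:intro-mass} is a Donaldson invariant of degree zero.
Kronheimer \cite{Kronheimer} computed such an invariant of the K3 surface by
counting flat connections on the Kummer orbifold. We use that idea in the
opposite direction, computing the invariant first and deducing the flat
connections. The use of the Serre construction for degree zero invariants
goes back to the work of Kotschick \cite{Kotschick} and of Okonek and
Van de Ven \cite{OV} on the Barlow surface. Our computation rests on
Mochizuki's wall-crossing formula \cite{Mochizuki} and on the double point
and trisecant formulas, in the form given by Lehn \cite{Lehn}. The power of
$2$ is the one suggested by Witten's formula \cite{Witten}; see \cite{GNY}
for algebraic surfaces with $p_g>0$. The torsion term is a feature of the
case $p_g=0$.

We do not settle Hirzebruch's question on simply connected fake quadrics,
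since our results apply only in the presence of the symmetries above. We
also do not decide whether $875$ is the least possible order for a cover of
a Godeaux surface.

In Section~\ref{sec:quotients} we describe the two quotients and identify
the bundles in question with stable sheaves on $Y$. We count these sheaves
in Subsection~\ref{subsec:counting}, and in Subsection~\ref{subsec:finite}
we translate the count into representations. The homology groups are
determined in Subsection~\ref{subsec:homology}, and the Heisenberg quotient
is obtained in Subsection~\ref{subsec:heisenberg}.

\subsubsection*{Notation}

We work over $\CC$ and often write line bundles additively. For a sheaf $E$
of rank two on a smooth surface we put $\Delta(E)=4c_2(E)-c_1(E)^2$. The
Hilbert scheme of $n$ points of $Y$ is $Y^{[n]}$, and $L^{[n]}$ is the
tautological bundle of a line bundle $L$. The group of upper unitriangular
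$3\times3$ matrices over $\FF_p$ is denoted by $\Heis(\FF_p)$.

\section{The quotient surfaces and their bundles}\label{sec:quotients}

Throughout the paper $S$ is a fake quadric. It has no $(-2)$-curves by
\cite{Miyaoka}, so $K_S$ is ample.

\subsection{The two quotients}\label{subsec:two-quotients}

Let $G$ be a group of automorphisms of $S$, and put $X=S/G$. We assume that
one of the following holds.
\begin{itemize}
\item[(I)] $G\cong(\ZZ/2)^2$, and each involution has finitely many fixed
points.
\item[(II)] $G=\langle a\rangle\times\langle b\rangle\cong\ZZ/2\times\ZZ/4$,
the singular set of $X$ is $2\mathsf A_1+2\mathsf A_3$, and $S\to X$ is
unramified over $X^{\reg}$.
\end{itemize}
Every automorphism of $S$ has holomorphic Lefschetz number $1$. In case (I)
each involution therefore has four fixed points. No point is fixed by all of
$G$, because a subgroup $(\ZZ/2)^2$ of $\GL_2(\CC)$ contains a reflection.
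Thus $X$ has six nodes.

In case (II) the stabilizers are cyclic and every element has a fixed point.
Hence the stabilizers over the four singular points are the four maximal
cyclic subgroups $\langle a\rangle$, $\langle ab^2\rangle$,
$\langle b\rangle$, $\langle ab\rangle$. The subgroup
$V=\langle a,b^2\rangle$ satisfies (I).

Let $\rho\colon Y\to X$ be the minimal resolution, and put
\[
        K=K_Y,\qquad t=|\Tors\Pic(Y)|.
\]
The surface $Y$ is minimal of general type, with $p_g=q=0$ and
$K^2=8/|G|$. It is known that $t\leq9$ if $K^2=2$ and $t\leq5$ if $K^2=1$;
see \cite{BCP}. Write $\mathsf A_{m_p-1}$ for the type of a singular point
$p$ of $X$. The coincidence on which everything depends is that, in both
cases,
\begin{equation}\label{eq:three}
        \sum_p\frac{m_p}{4}=3.
\end{equation}

\begin{lemma}\label{lem:c}
There is a line bundle $c$ on $Y$ with
\[
        c\cdot K=2K^2+1,\qquad c^2=4K^2+1,
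\]
which has degree $1$ on the curve over each node, and degrees $(0,1,0)$ or
$(1,0,1)$ on each $\mathsf A_3$-chain.
\end{lemma}

\begin{proof}
In case (I) the lattice $\Num(Y)$ is unimodular of signature $(1,7)$, and
$K$ is characteristic of square $2$. So $K^\perp$ is even, negative definite
and of discriminant $2$, that is, of type $\mathsf E_7$. We may thus identify
$\Num(Y)$ with the standard lattice with basis $h,e_1,\dots,e_7$, in such a
way that $K=3h-\sum e_i$. Up to the Weyl group, $\mathsf E_7$ has a single
root subsystem $6\mathsf A_1$ \cite{Dynkin}. We may therefore assume that
the exceptional curves have classes $h-e_i-e_j-e_k$, where $\{i,j,k\}$ runs
over six lines of the Fano plane. Take $c$ in the class $K+h$.

In case (II) consider the character of $G$ with value $-1$ on $a$ and $b$.
It defines a line bundle of order two on $X^{\reg}$. Its local class has
order two at the nodes and at one $\mathsf A_3$ point, and is trivial at the
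other. It therefore extends to a line bundle $v$ on $Y$ with degrees $(1)$,
$(1)$, $(0,1,0)$, $(1,0,1)$. Numerically $v$ is a rational combination of
exceptional curves, so $v\cdot K=0$ and
$v^2=-\frac12-\frac12-1-2=-4$. Take $c=3K+v$.
\end{proof}

We fix $c$ from now on. Restricting it to $X^{\reg}$, pulling back, and
extending over finitely many points gives a $G$-linearized line bundle
$\Lambda$ on $S$. A generator of a stabilizer acts on the fibre of $\Lambda$
by $-1$ over a node, and by $\pm1$ over an $\mathsf A_3$ point.

\subsection{Admissible bundles and stable sheaves}\label{subsec:admissible}

We call a $G$-linearized vector bundle $F$ of rank two on $S$
\emph{admissible} if
\begin{itemize}
\item $\det F\cong\Lambda$ as linearized line bundles;
\item $F$ is slope semistable with respect to $K_S$, and $\Delta(F)=0$;
\item a generator of each non-trivial stabilizer acts on the fibre of $F$
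with eigenvalues of the form $\lambda,-\lambda$.
\end{itemize}
A $G$-invariant line subbundle of $F$ cannot have the same slope as $F$,
because $c\cdot K$ is odd. A semistable bundle of rank two which is not
polystable has a unique line subbundle of the same slope. Hence an
admissible bundle is polystable, and by Donaldson's theorem
\cite{Donaldson} it is projectively flat.

On $Y$ we consider torsion-free sheaves $E$ of rank two with
\begin{equation}\label{eq:chern}
        \det E\cong c,\qquad \Delta(E)=3.
\end{equation}
If $E$ has a saturated subsheaf of rank one with first Chern class $A$, then
$\xi=2A-c$ satisfies $\xi^2\geq-3$, and $\xi\cdot K$ is odd. The hyperplanes
$\xi^\perp$ with $-3\leq\xi^2<0$ are locally finite in the positive cone. We
can therefore choose an ample class $H$, with ray close to that of $K$, such
that
\begin{equation}\label{eq:polarization}
 \xi\cdot H \text{ and } \xi\cdot K \text{ have the same sign whenever }
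 \xi\in c+2\Num(Y),\ \xi^2\geq-3.
\end{equation}
For sheaves satisfying \eqref{eq:chern}, Gieseker semistability with respect
to $H$ is then the same as slope stability with respect to $K$. Let $\cM$ be
their moduli scheme. It is projective. Since $p_g(Y)=q(Y)=0$, it has a
perfect obstruction theory with tangent space $\Ext^1(E,E)$ and obstruction
space $\Ext^2(E,E)$. Its virtual dimension is $\Delta(E)-3=0$.

\begin{proposition}\label{prop:dictionary}
The points of $\cM$ correspond bijectively to the isomorphism classes of
admissible bundles. If $E$ corresponds to $F$, then
\[
        \Ext^1(E,E)\cong H^1(S,\End F)^G.
\]
\end{proposition}

\begin{proof}
Let $E$ be any vector bundle of rank two on $Y$ with determinant $c$. Put
$E_X=(\rho_*E)^{\vee\vee}$ and $\cA=\End E_X$. Let $F$ be the $G$-linearized
bundle on $S$ which agrees with the pullback of $E$ over $X^{\reg}$. Then
$\det F\cong\Lambda$, and $\cA$ is the invariant direct image of $\End F$.
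The Harder--Narasimhan filtration of $F$ is $G$-invariant, so $F$ is
$K_S$-semistable if and only if $E$ is $K$-semistable.

For a singular point $p$, write $m=m_p$, and let $e^{2\pi ij/m}$, with
$0\leq j<m$, be the ratio of the two eigenvalues on the fibre of $F$ over
$p$. Put
\[
 \delta_p=\frac{j(m-j)}{m},\qquad
 \varepsilon_p=\operatorname{length}(\cA/\rho_*\End E)_p
              +\operatorname{length}(R^1\rho_*\End E)_p .
\]
We have $\sum_{k=1}^{m-1}|1-\zeta^{jk}|^2/|1-\zeta^k|^2=j(m-j)$ for
$\zeta=e^{2\pi i/m}$. The holomorphic Lefschetz formula therefore gives
\[
        \chi(X,\cA)=4-\frac{\Delta(F)}{|G|}-\sum_p\delta_p .
\]
Comparing with $\chi(Y,\End E)=4-\Delta(E)$ we obtain
\begin{equation}\label{eq:discriminants}
        \Delta(E)=\frac{\Delta(F)}{|G|}+\sum_p(\delta_p+\varepsilon_p).
\end{equation}
The quotient $(\cA/\rho_*\End E)_p$ embeds in the first local cohomology of
$\End E$ along $\rho^{-1}(p)$. This is dual to $(R^1\rho_*\End E)_p$,
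because $\End E$ is self-dual and $K$ is trivial near $\rho^{-1}(p)$. So if
the first summand of $\varepsilon_p$ is non-zero, the second is non-zero too.

We claim that
\begin{equation}\label{eq:local}
        \delta_p+\varepsilon_p\geq m/4,
\end{equation}
with equality if and only if $j=m/2$ and $\varepsilon_p=0$. The action on
the fibre of $\Lambda$ shows that either $j=m/2$, or $m=4$ and $j=0$. In the
first case $\delta_p=m/4$ and the claim is clear. In the second case $\cA$
is, analytically near $p$, the algebra of $2\times2$ matrices over $\cO_X$.
If $\rho_*\End E=\cA$ at $p$, the matrix units show that $E\cong N\oplus N$
near the chain, for a line bundle $N$. This is impossible, since $c$ has odd
degree on some component. Hence $\varepsilon_p\geq2$, which proves the claim.

Suppose that equality holds in \eqref{eq:local}. The idempotents of $\cA$
then split $E$ near $\rho^{-1}(p)$ as $N_0\oplus N_1$. Both
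$R^1\rho_*(N_1-N_0)$ and $R^1\rho_*(N_0-N_1)$ vanish, so the total degree of
$N_1-N_0$ on any connected subchain is $-1$, $0$ or $1$. The degrees of
$N_0+N_1$ are those of $c$. Up to order, the degrees of $N_0$ and $N_1$ are
therefore
\begin{equation}\label{eq:full}
 (0),\ (1)\qquad\text{or}\qquad (0,0,0),\ (0,1,0)
 \qquad\text{or}\qquad (1,0,0),\ (0,0,1).
\end{equation}
Conversely, a sum of line bundles as in \eqref{eq:full} has
$R^1\rho_*\End E=0$, and so $\varepsilon_p=0$. By the McKay correspondence
\cite{AV}, these are exactly the sheaves $\rho^*E_X/\text{torsion}$ for
which the eigenvalues of $F$ have the form $\lambda,-\lambda$ and the
prescribed product.

Now let $E$ be a point of $\cM$. Apply the above to $E^{\vee\vee}$, whose
discriminant is at most $3$, and is less than $3$ unless $E$ is locally
free. Bogomolov's inequality gives $\Delta(F)\geq0$. By \eqref{eq:three},
\eqref{eq:discriminants} and \eqref{eq:local}, the sheaf $E$ is locally
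free, $\Delta(F)=0$, and equality holds in \eqref{eq:local} at every $p$.
Thus $F$ is admissible, and $E=\rho^*E_X/\text{torsion}$ is determined by
$F$. Since all the $\varepsilon_p$ vanish, we also get
$\Ext^1(E,E)=H^1(X,\cA)=H^1(S,\End F)^G$.

Conversely, let $F$ be admissible, let $E_X$ be its invariant direct image,
and put $E=\rho^*E_X/\text{torsion}$. This bundle has the local form
\eqref{eq:full}. Its determinant agrees with $c$ away from the exceptional
curves and has the same degrees on them, so it is $c$. By
\eqref{eq:discriminants} we have $\Delta(E)=3$. As $E$ is $K$-semistable,
it is a point of $\cM$.
\end{proof}

\section{The mass formula and its consequences}\label{sec:mass}

We first compute the degree of the virtual class of $\cM$. We then
specialize to finite fundamental groups.

\subsection{Counting stable sheaves}\label{subsec:counting}

We use stable pairs $(E,s)$, where $E$ satisfies \eqref{eq:chern} and $s$ is
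a non-zero section. Riemann--Roch and Lemma~\ref{lem:c} give $\chi(E)=1$.
The stability of pairs depends on a positive polynomial $\delta$ of degree
at most one. We recall what we need from \cite[Chapter~7]{Mochizuki},
specialized to rank two and to $p_g=q=0$; see also \cite{KiemLi} for this
form of wall-crossing. Virtual degrees are normalized so that a reduced
unobstructed point of the moduli scheme counts as $1$.

For $\delta$ outside a finite set of critical values, the $\delta$-stable
pairs form a projective scheme $\cP^\delta$. It has a perfect obstruction
theory with virtual tangent space $R\Gamma(E)-\RHom(E,E)$, here of rank
zero. It is empty for large $\delta$. For small $\delta$ it is the virtual
projective bundle of lines in $H^0(E)$ over $\cM$. In particular, if
$H^2(E)=0$ for all $E$ in $\cM$, then
$\deg[\cP^\delta]^{\vir}=\deg[\cM]^{\vir}$ for small $\delta$.

At a critical value the strictly polystable pairs are the sums
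$(E_1,s)\oplus E_2$ with
\[
        E_1=I_{Z_1}(D),\qquad E_2=I_{Z_2}(c-D),
\]
where $\delta$ is the Hilbert polynomial of $E_2$ minus that of $E_1$. Here
$D$ is effective or zero, $\xi=c-2D$ satisfies $\xi\cdot H\geq0$, and the
lengths $n_i$ of the $Z_i$ satisfy
\begin{equation}\label{eq:lengths}
        4(n_1+n_2)=\xi^2+3.
\end{equation}
For fixed $D\in\Pic(Y)$, $n_1$ and $n_2$, these pairs form the subscheme $B$
of $|D|\times Y^{[n_1]}\times Y^{[n_2]}$ on which the curve contains $Z_1$.
We have $H^2(\cO(D))=0$ because $p_g=0$. The virtual class of $B$ pushes
forward to the Euler class of
\begin{equation}\label{eq:obstruction}
        \bigl(H^1(\cO(D))\oplus\cO(D)^{[n_1]}\bigr)\otimes\cO_{|D|}(1).
\end{equation}
The two halves of the virtual normal bundle are
\[
        N^+=-\RHom(E_2,E_1),\qquad N^-=R\Gamma(E_2)-\RHom(E_1,E_2).
\]
They are restrictions of classes on $|D|\times Y^{[n_1]}\times Y^{[n_2]}$.
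Let $\CC^*$ act on $N^\pm$ with weight $\pm1$, and let $u$ be the
equivariant parameter. For $\delta_-$ just below the critical value and
$\delta_+$ just above it, the wall-crossing formula reads
\begin{equation}\label{eq:wall-crossing}
 \deg[\cP^{\delta_-}]^{\vir}-\deg[\cP^{\delta_+}]^{\vir}
 =\sum_B\operatorname{Res}_{u=0}\int_{[B]^{\vir}}
   \frac{1}{\Eu(N^+)\Eu(N^-)} .
\end{equation}

\begin{theorem}\label{thm:mass}
The virtual number of admissible bundles is
\[
        \deg[\cM]^{\vir}=2^{K^2+2}-t .
\]
That is, it equals $16-t$ in case \textup{(I)} and $8-t$ in case
\textup{(II)}.
\end{theorem}

\begin{remark}
The bounds on $t$ show that this number is positive, so admissible bundles
always exist. For the eight surfaces of \cite{BR1}, with their action of
$\ZZ/2\times\ZZ/4$, we have $t=2$ and the virtual number is $6$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
A sheaf $E$ in $\cM$ has slope $K^2+\frac12$ with respect to $K$. Stability
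gives $\Hom(E,K)=0$, that is, $H^2(E)=0$. So $\deg[\cM]^{\vir}$ is the sum
of the right-hand sides of \eqref{eq:wall-crossing} over all critical
values.

We first determine which $D$ contribute. If $\chi(\cO(D))\leq0$, then
$h^1(\cO(D))\geq h^0(\cO(D))>\dim|D|$, and the Euler class of
\eqref{eq:obstruction} vanishes. We may thus assume that $D^2\geq K\cdot D$.
By \eqref{eq:polarization} and \eqref{eq:lengths} we have
$\xi\cdot K\geq1$, so $0\leq K\cdot D\leq K^2$. The Hodge index theorem
gives
\[
        (K\cdot D)\,K^2\leq D^2K^2\leq(K\cdot D)^2 .
\]
Hence $D$ is numerically equivalent to $0$ or to $K$. In the first case
$D=0$. In the second, $D=K+\tau$ with $\tau$ a torsion class, and
$\tau\neq0$ because $p_g=0$. Conversely, all $t-1$ such classes $K+\tau$ are
effective, by Riemann--Roch.

Suppose that $D=K+\tau$. Then $\xi^2=-3$ and $\xi\cdot K=1$, so
$n_1=n_2=0$ and $B=|D|$. Since $\chi(\cO(D))=1$, the virtual class of $B$ is
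the class of a point. The rank of $N^+$ is
\[
        -\chi(\cO(-\xi))=-1-\tfrac12(\xi^2+\xi\cdot K)=0,
\]
and the rank of $N^-$ is
$\chi(E)-\chi(\cO(D))-\chi(\cO(\xi))=1-1+1=1$. The contribution of $B$ is
the residue of $1/(-u)$, namely $-1$.

Suppose that $D=0$. Then $B=Y^{[n]}$ with $n=(c^2+3)/4=K^2+1$, and $N^-=0$.
Put $L=K+c$. By Serre duality $N^+$ is the dual of $L^{[n]}$ minus a trivial
bundle of rank $\chi(L)$. The numerical data are as follows.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
case & $n$ & $d=L^2$ & $\ell=L\cdot K$ & $\kappa=K^2$ & $e=c_2(Y)$ &
$\chi(L)$\\
\midrule
(I)  & $3$ & $21$ & $7$ & $2$ & $10$ & $8$\\
(II) & $2$ & $12$ & $4$ & $1$ & $11$ & $5$\\
\bottomrule
\end{tabular}
\end{center}
In both cases $\chi(L)=3n-1$. The residue is therefore the top Segre number
$\sigma_n=\int_{Y^{[n]}}s_{2n}(L^{[n]})$, where $s$ is the inverse of the
total Chern class. By \cite[\S4.3]{Lehn},
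\begin{align*}
 2\sigma_2&=d^2-10d-5\ell-\kappa+e,\\
 6\sigma_3&=d^3-30d^2+224d-3d(5\ell+\kappa-e)+192\ell+56\kappa-40e.
\end{align*}
In case (II) we get $2\sigma_2=144-120-20-1+11=14$. In case (I) we get
\[
        6\sigma_3=9261-13230+4704-1701+1344+112-400=90 .
\]
Thus $\sigma_n=2^{K^2+2}-1$ in both cases, and
\[
        \deg[\cM]^{\vir}=(2^{K^2+2}-1)-(t-1)=2^{K^2+2}-t. \qedhere
\]
\end{proof}

\subsection{Finite fundamental groups}\label{subsec:finite}

Assume from now on that $\pi=\pi_1(S)$ is finite, and let $\widetilde S$ be
the universal cover. The lifts of the elements of $G$ to $\widetilde S$ form
the group $\Pi=\pi_1(X^{\reg})$, an extension of $G$ by $\pi$.

Let $\widetilde\Pi$ be a central extension of $\Pi$ by $\{\pm1\}$. We call a
representation $\widetilde\Pi\to\SL_2(\CC)$ \emph{admissible} if it sends
$-1$ to $-1$, and if the generators of the non-trivial stabilizers of points
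of $\widetilde S$ have order two in $\PGL_2(\CC)$.

\begin{theorem}\label{thm:finite}
If $\pi_1(S)$ is finite, there are exactly $2^{K^2+2}-t$ admissible bundles.
There is a central extension $\widetilde\Pi$ of $\Pi$ by $\{\pm1\}$ with
exactly this number of admissible representations, up to isomorphism.
\end{theorem}

\begin{proof}
An admissible bundle $F$ is projectively flat, so its pullback to
$\widetilde S$ has the form $M\oplus M$ for a line bundle $M$. In particular
the pullback of $\End F$ is trivial. Since $\widetilde S$ is projective and
simply connected, it follows that $H^1(S,\End F)=0$. By
Proposition~\ref{prop:dictionary} the scheme $\cM$ is finite and reduced.
Its virtual dimension is zero, so the obstruction spaces vanish as well.
Theorem~\ref{thm:mass} now gives the first assertion.

The square of $M$ is the pullback of $\Lambda$, and $\Pic(\widetilde S)$ has
no torsion. So $M$ is independent of $F$ and its class is $\Pi$-invariant.
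Let $\widetilde\Pi$ be the group of lifts of elements of $\Pi$ to $M$ which
induce the given action on $M^{\otimes2}$. It is a central extension of
$\Pi$ by $\{\pm1\}$. If $\widetilde F$ is the pullback of an admissible
bundle, then $W=\Hom(M,\widetilde F)$ is an admissible representation of
$\widetilde\Pi$, and $\widetilde F=W\otimes M$. Conversely, for an
admissible representation $W$ the bundle $W\otimes M$ is $\Pi$-linearized.
It descends to a $G$-linearized bundle on $S$ with determinant $\Lambda$.
This bundle is semistable with $\Delta=0$, because its pullback is, and so
it is admissible. The two constructions are inverse to each other.
\end{proof}

\subsection{The first homology group}\label{subsec:homology}

Put $T=\Hom(\pi,\CC^*)$, written additively. This is the character group of
$H_1(S,\ZZ)$. For a character $\eta\colon G\to\{\pm1\}$ let
\[
        T_\eta=\{\tau\in T:\ g\tau=\eta(g)\tau\text{ for all }g\in G\}.
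\]
There are four such characters in each of the cases (I) and (II).

\begin{theorem}\label{thm:sum}
Suppose that $\pi_1(S)$ is finite of odd order. Then
\[
        \sum_{\eta\colon G\to\{\pm1\}}|T_\eta|=
        \begin{cases}
        18&\text{in case \textup{(I)}},\\
        10&\text{in case \textup{(II)}}.
        \end{cases}
\]
\end{theorem}

\begin{proof}
By the Schur--Zassenhaus theorem $\Pi=\pi\rtimes G$, and hence
$\widetilde\Pi=\pi\rtimes\widetilde G$ for a central extension
$\widetilde G$ of $G$. By Sylow's theorem the stabilizer of any point of
$\widetilde S$ is conjugate to a subgroup of $G$. The non-trivial subgroups
which occur are the maximal cyclic ones.

The group $\Tors\Pic(Y)$ consists of the characters of $\Pi$ which are
trivial on all stabilizers, that is, trivial on $G$. These are the
$G$-invariant characters of $\pi$. Thus $t=|T_1|$.

A representation $W\colon\widetilde\Pi\to\SL_2(\CC)$ with $W(-1)=-1$ is
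admissible if and only if the generators of the maximal cyclic subgroups of
$G$ have order two in $\PGL_2(\CC)$. Equivalently, $G$ maps onto a Klein
four-group in $\PGL_2(\CC)$, with kernel the subgroup of squares. Such a
homomorphism is unique up to conjugacy. Two lifts of it to $\widetilde G$
differ by a character $G\to\{\pm1\}$, and are conjugate under the quaternion
group $Q_8$ lying over the four-group. So all admissible representations
restrict, after conjugation, to one and the same homomorphism
\[
        W_0\colon\widetilde G\longrightarrow Q_8\subset\SL_2(\CC).
\]
Such a $W_0$ exists, since the number in Theorem~\ref{thm:finite} is
positive. Only scalars commute with $Q_8$, so distinct extensions of $W_0$
to $\widetilde\Pi$ are not isomorphic.

We count these extensions. One of them is trivial on $\pi$. For any other,
$W(\pi)$ is a non-trivial subgroup of odd order of $\SL_2(\CC)$. It is
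therefore cyclic and lies in a unique maximal torus, which is normalized by
$Q_8$. Exactly three maximal tori are normalized by $Q_8$, because the
four-group has three orbits of size two on $\PP^1$. The group $G$ acts on
these tori by inversion, through the three non-trivial characters $\eta$.
Equivariant homomorphisms from $\pi$ to the torus belonging to $\eta$ are
the elements of $T_\eta$. Theorem~\ref{thm:finite} now gives
\[
        1+\sum_{\eta\neq1}\bigl(|T_\eta|-1\bigr)=2^{K^2+2}-|T_1| .
\]
Thus $\sum_\eta|T_\eta|=2^{K^2+2}+2$.
\end{proof}

For a cover of a Godeaux surface, the theorem applies both to $G$ and to its
subgroup $V$.

\begin{theorem}\label{thm:five}
Let $S$ be a fake quadric as in case \textup{(II)}, with finite fundamental
group of odd order. Then $H_1(S,\ZZ)$ is one of the groups
\[
 \ZZ/15,\quad (\ZZ/3)^2\times\ZZ/7,\quad (\ZZ/3)^3\times\ZZ/5,\quad
 (\ZZ/5)^2\times\ZZ/7,\quad \ZZ/3\times(\ZZ/5)^3 .
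\]
\end{theorem}

\begin{proof}
Since $T$ has odd order, we can write $T=T^+\oplus T^-$, where $b^2$ acts on
$T^\pm$ by $\pm1$. The group $T^+$ is the direct sum of the four $T_\eta$.
Let $t,x$ be the orders of the two summands with $\eta(a)=1$, and let $y,z$
be the orders of the other two. Let $\beta,\gamma$ be the orders of the two
eigenspaces of $a$ on $T^-$. The group $\langle b\rangle$ acts freely on the
non-zero elements of each of these eigenspaces, so
$\beta\equiv\gamma\equiv1\pmod 4$.

The eigenspaces of $V$ on $T$ have orders $tx$, $yz$, $\beta$, $\gamma$.
Theorem~\ref{thm:sum}, applied to $G$ and to $V$, gives
\[
        t+x+y+z=10,\qquad tx+yz+\beta+\gamma=18 .
\]
All six numbers are odd, and the solutions are the following.
\begin{center}
\begin{tabular}{cccc}
\toprule
$t,x,y,z$ in some order & $tx+yz$ & $\beta,\gamma$ in some order & $|T|$\\
\midrule
$7,1,1,1$ & $8$  & $5,5$ & $175$\\
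$7,1,1,1$ & $8$  & $9,1$ & $63$\\
$5,3,1,1$ & $16$ & $1,1$ & $15$\\
$5,3,1,1$ & $8$  & $5,5$ & $375$\\
$5,3,1,1$ & $8$  & $9,1$ & $135$\\
$3,3,3,1$ & $12$ & $5,1$ & $135$\\
\bottomrule
\end{tabular}
\end{center}
A summand of order $9$ has an automorphism with square $-1$, so it is
$(\ZZ/3)^2$. The other non-trivial summands have prime order. This gives the
five groups.
\end{proof}

\begin{remark}
Szab\'o's surface with fundamental group of order $875$ realizes the first
row of the table. For each of his two surfaces with fundamental group of
order $91125$, he records that two of the three quotients by involutions
have simply connected resolutions \cite[\S6.11]{Szabo2}. These two
involutions then fix no non-zero element of $T$, so three of the four
eigenspaces of $V$ vanish. By Theorem~\ref{thm:sum} both surfaces have
$H_1(S,\ZZ)\cong\ZZ/15$, and they realize the third row. We do not know
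whether the other rows occur.
\end{remark}

\subsection{The Heisenberg quotient}\label{subsec:heisenberg}

In the first two rows of the table the symmetry also forces a non-abelian
quotient.

\begin{theorem}\label{thm:heisenberg}
Let $S$ be as in Theorem~\ref{thm:five}, and suppose that
$H_1(S,\ZZ)\cong(\ZZ/p)^2\times\ZZ/7$ with $p=3$ or $p=5$. Then $\pi_1(S)$
maps onto $\Heis(\FF_p)\times\ZZ/7$. In particular, for $p=5$ we have
$|\pi_1(S)|\geq875$, with equality only if
$\pi_1(S)\cong\Heis(\FF_5)\times\ZZ/7$.
\end{theorem}

\begin{proof}
Let $\alpha_1,\alpha_2$ be a basis of $H^1(S,\FF_p)\cong T[p]$. We show that
$\omega=\alpha_1\cup\alpha_2$ is zero.

By the table, $T[p]=T^-$. Thus $b^2$ acts by $-1$ on the $p$-torsion of
$H^2(S,\ZZ)$ and of $H^3(S,\ZZ)$. Each involution of $G$ has four fixed
points, so by the topological Lefschetz formula it acts trivially on
$H^2(S,\QQ)$. The universal coefficient theorem now identifies
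\[
        H^2(S,\FF_p)^{b^2}=\bigl(H^2(S,\ZZ)/\text{torsion}\bigr)\otimes\FF_p ,
\]
and $a$ acts trivially on this space. The class $\omega$ lies in it, since
$b^2$ changes the signs of both $\alpha_i$. Moreover $G$ acts on $\omega$
through the determinant of its action on $T[p]$.

If $p=5$, the eigenvalues of $a$ on $T[p]$ are $1$ and $-1$. Hence
$a^*\omega=-\omega$, and $\omega=0$.

If $p=3$, then $a$ acts on $T[p]$ as a scalar $\pm1$, and $b$ has
characteristic polynomial $\lambda^2+1$. So $\omega$ is $G$-invariant. We
have $b_2(X)=9-8=1$, and therefore the invariant classes are the multiples
of $K_S$ modulo $3$. But $\omega^2=0$, whereas $K_S^2=8$ is non-zero modulo
$3$. Again $\omega=0$.

The map $H^2(\pi,\FF_p)\to H^2(S,\FF_p)$ is injective, so
$\alpha_1\cup\alpha_2$ vanishes in group cohomology. This class is the
obstruction to lifting $(\alpha_1,\alpha_2)\colon\pi\to\FF_p^2$ to
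$\Heis(\FF_p)$. A lift therefore exists, and it is surjective because it is
surjective modulo the commutator subgroup. The group $\pi$ also maps onto
$\ZZ/7$, whose order is prime to $p$, so it maps onto the product.
\end{proof}

\end{document}
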